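# Price Competition over Pairwise Markets: Finite Supports and the Complexity of Bertrand Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Bertrand networks, in which each seller posts one price and each buyer can reach at most two sellers. The work of Babaioff, Lucier and Nisan (2013) left open whether some equilibrium always has supports made of finitely many intervals, and how hard an equilibrium is to compute. We answer both questions. Treating profits as multipliers, we show that the equilibria with given profits are the optimal solutions of a linear program. We deduce that every network with $n$ sellers has an equilibrium whose supports have at most $2^n$ endpoints, and we construct networks that require $2^{\Omega(n)}$. Finding an $\epsilon$-approximate equilibrium is PPAD-complete for a constant $\epsilon$, even in networks of degree five. For any fixed number of sellers, we give an additive fully polynomial-time approximation scheme.

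## 1 Introduction

Price competition for a homogeneous good is one of the oldest models in economics. If every buyer compares all sellers, prices fall to cost. In practice, a buyer sees only some of them: a driver passes two gas stations, or a shopper checks two websites. A seller must then balance a high price for her captive buyers against a low price for the contested ones. Equilibrium prices are random, which is a standard explanation of sales and price dispersion (Varian 1980).

A Bertrand network (Babaioff, Lucier and Nisan 2013) describes such a market by a weighted graph. Nodes are sellers, and an edge is a population of buyers who compare its two endpoints. Each edge is thus a pairwise contest, won by the lower price. The contests are linked because a seller must use the same price in all of them.

Equilibria of this game exist, but they have been found only for special graphs. Given the *sketch* of an equilibrium, meaning its supports and atoms, one can recover price distributions by linear programming, provided that the sketch is finite. Two basic questions remain. Does every network have an equilibrium with a finite sketch? Can an equilibrium be computed efficiently from the network alone?

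In this paper, we settle both questions. Our starting point is the equilibrium multiplier vector, which Deng, Gan, Li, Li and Qi (2024) introduced for pairwise lottery contests. They summarize each player by one multiplier, describe all equilibria by inequalities in these multipliers, and use the fact that the cross effects of two rivals cancel when summed. In a Bertrand network, the right multiplier is the seller's profit. Once profits are fixed, the pairwise cancellation makes the equilibrium problem linear.

### 1.1 Our Contributions

- **Finite sketches exist.** We characterize all equilibria with a given profit vector by a linear program (Theorem 1). In every equilibrium, the profit-weighted distribution function of inverse prices is concave. As a result, every equilibrium profit vector is attained with a sketch of size at most $2^n$ (Theorem 2). This yields a finite algorithm for exact equilibria. The linear program also yields an approximation scheme for any fixed number of sellers (Theorem 3).
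- **Exponential size is necessary.** For every $k$, some network with $12k+8$ sellers has no equilibrium with a sketch of size below $2^k$ (Theorem 4).
- **The general problem is PPAD-complete.** This holds for a constant relative error, maximum degree five, and market sizes from a fixed finite set (Theorem 5).

The main text gives the statements and the ideas. Complete proofs are in the appendix.

### 1.2 Related Works

The closest work is Babaioff, Lucier and Nisan (2013). They prove that equilibria exist, bound the equilibrium profits, show how to pass from a finite sketch to an equilibrium, and solve stars and trees with one captive market. To our knowledge, no finiteness theorem or hardness result was known for general networks. Our method adapts that of Deng et al. (2024). Their contestants split a budget among smooth contests, and their multiplier vector is unique. Our sellers randomize over a continuum with discontinuous payoffs, and we use the cancellation to obtain convexity for each multiplier vector.

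Three other lines of work are relevant.

**Price Dispersion.** Classical results treat symmetric sellers (Varian 1980; Burdett and Judd 1983), two sellers (Narasimhan 1988), and buyers who see either one seller or all of them (Baye, Kovenock and de Vries 1992). Armstrong and Vickers (2022) allow arbitrary consideration sets and solve several families, including three sellers, where a support can already have a gap. Bertrand networks are a special case of their model, so both of our lower bounds apply to it.

**Linear Programs for Games and Control.** Summing payoffs to cancel bilinear terms also underlies the linear program for zero-sum polymatrix games (Cai et al. 2016). Solutions with finitely many pieces are a classical topic in continuous linear programming (Anderson, Nash and Perold 1983; Weiss 2008). The idea that a monotone objective rate keeps a basis from recurring comes from that literature. Our proof is direct and uses none of its theorems.

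**Hardness of Equilibria.** PPAD-hardness is known for variants of first-price auctions (Filos-Ratsikas et al. 2023; Chen and Peng 2023) and for multiplayer Blotto games (Bichler and Ghosh 2026). Those games have discrete actions, whereas here every seller may use every price. We reduce from Pure-Circuit (Deligkas et al. 2022), using comparison gadgets in the style of Daskalakis, Goldberg and Papadimitriou (2009).

## 2 Model and Preliminaries

There are $n$ sellers with zero cost. Each buyer wants one unit and values it at $1$.

**Definition 1.** A *Bertrand network* consists of a vector $\alpha\in\mathbb R_{\ge0}^n$ and a symmetric nonnegative matrix $B=(\beta_{ij})$ with zero diagonal. Each seller $i$ chooses a price $p_i\in(0,1]$ and serves her captive market of size $\alpha_i$. The market of size $\beta_{ij}$ goes to the cheaper of $i$ and $j$, and is split equally in a tie.

We assume that every connected component has a captive market, since otherwise its sellers can simply price at cost. Under this assumption, allowing the price $0$ would not change the equilibria. Let
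$$M=\sum_i\alpha_i+\sum_{i<j}\beta_{ij}$$
be the total market size. Let $w$ be the smallest positive market size, and put $L=2M/w$. In computational statements, all sizes are rationals written in binary.

We call $s_i=1/p_i\in[1,\infty)$ the *effort* of seller $i$, so the higher effort wins each shared market. A *profile* $F=(F_1,\dots,F_n)$ lists the right-continuous distribution functions of independent efforts. Put $\bar F_j(s)=\frac12(F_j(s^-)+F_j(s))$. The demand of seller $i$ at effort $s$, and her expected profit, are
$$D_i(s)=\alpha_i+\sum_j\beta_{ij}\bar F_j(s),\qquad u_i=\mathbb E\big[D_i(s_i)/s_i\big].$$
The two shares of a pairwise market sum to one. Hence every profile satisfies
$$\mathbb E[\bar F_j(s_i)]+\mathbb E[\bar F_i(s_j)]=1\quad(i\ne j),\qquad\sum_i\mathbb E[D_i(s_i)]=M.\tag{1}$$

**Definition 2.** A profile is an *$\epsilon$-equilibrium* if $u_i\ge(1-\epsilon)\sup_{s\ge1}D_i(s)/s$ for every $i$. It is an *equilibrium* if this holds with $\epsilon=0$.

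**Definition 3.** The *sketch* of an equilibrium consists of the supports and the set of sellers with an atom at $1$. Its *size* is the number of real numbers that are boundary points of some support. A profile has *$K$ pieces* if there are points $1=t_0<\dots<t_K$ such that every $F_i$ is affine on each $[t_{k-1},t_k]$ and $F_i(t_K)=1$.

An equilibrium with $K$ pieces has a sketch of size at most $K+1$.

For $0<\eta\le1$, the *$\eta$-grid game* restricts efforts to $1,(1+\eta),(1+\eta)^2,\dots$, ending at the first power that is at least $L^n$. It is a finite polymatrix game.

## 3 Seller Equilibrium

Subsection 3.1 characterizes equilibria by multipliers. Subsection 3.2 proves the finiteness theorem, and Subsection 3.3 derives algorithms.

### 3.1 Equilibrium Multiplier Vector

Seller $i$ maximizes the ratio $D_i(s)/s$. If the optimal ratio is $\lambda_i$, she equivalently maximizes $D_i(s)-\lambda_is$, with optimal value zero. Her profit therefore acts as a multiplier on her effort.

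**Definition 4.** A vector $\lambda$ is an *equilibrium multiplier vector* (EMV) if it is the profit vector of some equilibrium. For $\lambda\in\mathbb R_{>0}^n$, define
$$\mathcal P(\lambda)=\{F:\ \alpha+BF(s)\le s\lambda\ \text{ for all }s\ge1\},\qquad C_\lambda(F)=\sum_i\lambda_i\,\mathbb E[s_i].$$

We first record that multipliers are positive and that the grid is long enough.

**Lemma 1.**

1. In every equilibrium of the network or of a grid game, $wL^{1-n}\le u_i\le M$, and $s_i\le L^n/2$ almost surely.
2. An equilibrium $F$ of the $\eta$-grid game with profits $\lambda$ satisfies $F\in\mathcal P((1+\eta)\lambda)$ and $C_\lambda(F)=M$. In particular, it is an $\eta$-equilibrium of the network.

Membership in $\mathcal P(\lambda)$ says that no deviation earns seller $i$ more than $\lambda_i$. An equilibrium must also give her exactly $\lambda_i$. For a single seller, this condition is quadratic in $F$. By (1), the quadratic terms cancel when we sum over the sellers.

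**Theorem 1.** *Let $\lambda\in\mathbb R^n_{>0}$. Then $C_\lambda(F)\ge M$ for all $F\in\mathcal P(\lambda)$. A profile $F$ is an equilibrium with profits $\lambda$ if and only if $F\in\mathcal P(\lambda)$ and $C_\lambda(F)=M$.*

Thus the equilibria corresponding to an EMV are exactly the minimizers of a linear function over a convex set.

### 3.2 Existence and Finiteness

Existence is due to Babaioff, Lucier and Nisan (2013). For completeness, we include a short proof from Theorem 1.

**Lemma 2.** *Every Bertrand network has an EMV.*

The constraints of $\mathcal P(\lambda)$ are jointly linear in $s$ and $F(s)$. They therefore survive when we replace $F$ on an interval by its chord. By Theorem 1, such a replacement cannot decrease $C_\lambda$ at an equilibrium. This gives a law that all equilibria obey.

**Lemma 3.** *Let $F$ be an equilibrium with profits $\lambda$. Then $\Phi(s)=\sum_i\lambda_iF_i(s)$ is concave on $[1,\infty)$. Each $F_i$ is continuous on $[1,\infty)$ and locally Lipschitz on $(1,\infty)$.*

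The symmetry of $B$ implies that the slope of $\Phi$ at $s$ depends only on the set of sellers for whom $s$ is optimal. So $\Phi$ has finitely many slopes, and by concavity each occupies a single interval. Taking chords on these intervals gives our first main result.

**Theorem 2.** *Every EMV is the profit vector of an equilibrium with at most $2^n-1$ pieces. In particular, every Bertrand network has an equilibrium whose sketch has size at most $2^n$.*

The conclusion does not hold for all equilibria. Take a center $0$ and leaves $1,2$, with $\alpha=(2,1,1)$ and $\beta_{01}=\beta_{02}=1$. Let $s_0$ be uniform on $[1,2]$. For any set $A\subset[1,2]$ of measure $1/2$, let $s_1$ be uniform on $A$ and $s_2$ uniform on $[1,2]\setminus A$. All efforts in $[1,2]$ are then optimal for all three sellers, and the support of $s_1$ may have infinitely many components.

### 3.3 Computation of Seller Equilibrium

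Theorem 2 reduces exact computation to a finite polynomial system. Theorem 1 reduces approximate computation to a search over the $n$ multipliers.

**Theorem 3.**

1. *There is an algorithm that, for every network, outputs an exact equilibrium described by finitely many real algebraic numbers.*
2. *For $0<\epsilon\le1$, one can find a profile in which no seller can gain more than $\epsilon M$ by solving $(O(n\epsilon^{-1}\log L))^n$ linear programs, each of size polynomial in the input length and $1/\epsilon$.*

## 4 Networks with Large Sketches

We now show that the exponential bound of Theorem 2 is necessary. The tool is a way to force a seller to use a prescribed distribution. We use it again in Section 5.

### 4.1 Twin Sellers

Consider two sellers who share a market and face the same demand elsewhere. Once their profits are fixed, they play an all-pay contest with a possibly nonmonotone cost, as in Siegel (2014). The equilibrium distribution is that cost, flattened to be monotone and capped at $1$. We need a robust form of this fact.

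**Lemma 4.** *Let $H:[1,\infty)\to\mathbb R$ be bounded, nondecreasing and Lipschitz. Suppose that $a=H(1)>0$ and $H(s)\le as$ for all $s$. Put*
$$G(s)=\min\Big\{1,\ \inf_{t\ge s}\,(at-H(t))\Big\}.$$
*For every $\delta>0$ there is $\eta>0$ with the following property. Suppose that, in an $\eta$-equilibrium of any network, two sellers share a market of size $1$, and the demand of each from all her other markets is uniformly within $\eta$ of $H$. Then both of their distribution functions are uniformly within $\delta$ of $G$.*

**Definition 5.** Let $G_1,\dots,G_k$ be Lipschitz distribution functions that vanish at $1$. This list is *realizable with $n$ sellers* if, for every $\delta>0$, there are $\epsilon>0$ and an $n$-seller network such that:

- all sizes are rational and all captive markets are positive;
- in every $\epsilon$-equilibrium, $k$ designated sellers have distribution functions uniformly within $\delta$ of $G_1,\dots,G_k$.

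Twins with very small markets respond to an existing network while barely affecting it. This lets us extend a list, starting from the empty one.

**Lemma 5.** *Let $G_1,\dots,G_k$ be realizable with $n$ sellers. Let $a>0$ and $b_1,\dots,b_k\ge0$ be rationals such that*
$$c(s)=a(s-1)-\sum_l b_lG_l(s)\ge0\quad\text{for all }s\ge1.$$
*Then the list extended by $G(s)=\min\{1,\inf_{t\ge s}c(t)\}$ is realizable with $n+2$ sellers.*

### 4.2 An Exponential Lower Bound

The infimum in Lemma 5 can create a new breakpoint in every step of a staircase at once. With twelve more sellers, we can therefore double the number of steps.

**Theorem 4.** *For every $k\ge0$, there is a network with $12k+8$ sellers in which every equilibrium has a sketch of size at least $2^k$.*

Together with Theorem 2, this shows that the worst-case size of a smallest sketch is $2^{\Theta(n)}$. The bound is in terms of the number of sellers. We do not bound the bit length of the market sizes in this construction.

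## 5 Complexity of General Networks

We first confine each seller to the vicinity of two efforts, and then build a circuit from such sellers.

### 5.1 Sellers with Two Efforts

An *interval game* is a graph with edge weights $w_{uv}>0$. Each node $v$ has a constant $c_v$ and an integer *type* $(a_v,b_v)$, where $2\le a_v<b_v\le8$. The types of adjacent nodes have no integer in common. For a vector $x$ with entries in $[0,1]$, define
$$\Delta_v(x)=c_v+\sum_uw_{uv}\,\kappa(v,u)\,x_u,\qquad \kappa(v,u)=\frac{\mathbf 1[a_u<a_v<b_u]}{a_v}-\frac{\mathbf 1[a_u<b_v<b_u]}{b_v}.$$
Up to a constant, $\Delta_v$ is the gain from using effort $b_v$ instead of $a_v$, when each neighbor $u$ uses $b_u$ with probability $x_u$ and $a_u$ otherwise. We call $x$ a *$\tau$-solution* if, for every $v$,
$$\Delta_v(x)\ge\tau\ \Rightarrow\ x_v\ge1-\tau,\qquad\Delta_v(x)\le-\tau\ \Rightarrow\ x_v\le\tau.$$

**Lemma 6.** *Fix $\tau>0$ and a finite set of rational values for the $w_{uv}$ and $c_v$. There are $\epsilon>0$ and a polynomial-time map from such interval games of maximum degree three to Bertrand networks, with the following properties.*

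1. *The network has maximum degree five, positive captive markets, and sizes from a fixed finite set.*
2. *Each node $v$ is a seller, and in every $\epsilon$-equilibrium the numbers $x_v=\Pr[\,|s_v-b_v|\le1/4\,]$ form a $\tau$-solution.*

### 5.2 PPAD-Completeness

If the intervals of two neighbors cross, then $\kappa(v,u)$ and $\kappa(u,v)$ have opposite signs, as in matching pennies. If the interval of $v$ lies inside that of $u$, then $\kappa(v,u)>0$ and $\kappa(u,v)=0$. In this case influence flows in one direction, although the shared market is symmetric. These two patterns suffice to simulate logical gates.

**Theorem 5.** *Finding a finitely supported $\epsilon$-equilibrium of a Bertrand network, with $1/\epsilon$ given in unary, is in PPAD. It is PPAD-hard for some constant $\epsilon>0$, even if the maximum degree is five, all captive markets are positive, and all sizes belong to a fixed finite set.*

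The hardness holds for any output format in which probabilities of intervals can be computed efficiently. In the hard instances, $M=O(n)$ and every seller can secure a constant profit. So the guarantee of Theorem 3(2) cannot be achieved in time polynomial in the input length and $1/\epsilon$, unless all of PPAD is solvable in polynomial time.

## 6 Conclusion and Future Work

With profits as multipliers, equilibrium in a Bertrand network becomes a linear problem. Every network has an equilibrium with a finite sketch, and the smallest sketch has size $2^{\Theta(n)}$ in the worst case. Approximate equilibria are tractable for a fixed number of sellers and PPAD-complete in general.

Two questions remain. The first is whether finite sketches exist when a buyer may compare three or more sellers. Total demand is still constant there, but the constraints are no longer linear. The second is the complexity of trees with arbitrary captive markets.

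## References

Anderson, E. J.; Nash, P.; and Perold, A. F. 1983. Some properties of a class of continuous linear programs. *SIAM Journal on Control and Optimization*, 21(5).

Armstrong, M.; and Vickers, J. 2022. Patterns of competitive interaction. *Econometrica*, 90(1).

Babaioff, M.; Lucier, B.; and Nisan, N. 2013. Bertrand networks. In *ACM EC*.

Basu, S.; Pollack, R.; and Roy, M.-F. 2006. *Algorithms in Real Algebraic Geometry*. Springer.

Baye, M. R.; Kovenock, D.; and de Vries, C. G. 1992. It takes two to tango: Equilibria in a model of sales. *Games and Economic Behavior*, 4(4).

Bichler, M.; and Ghosh, A. 2026. The complexity of multiplayer Colonel Blotto games with player-specific values. arXiv:2609.30019.

Burdett, K.; and Judd, K. L. 1983. Equilibrium price dispersion. *Econometrica*, 51(4).

Cai, Y.; Candogan, O.; Daskalakis, C.; and Papadimitriou, C. 2016. Zero-sum polymatrix games: A generalization of minmax. *Mathematics of Operations Research*, 41(2).

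Chen, X.; and Peng, B. 2023. Complexity of equilibria in first-price auctions under general tie-breaking rules. In *STOC*.

Daskalakis, C.; Goldberg, P. W.; and Papadimitriou, C. H. 2009. The complexity of computing a Nash equilibrium. *SIAM Journal on Computing*, 39(1).

Deligkas, A.; Fearnley, J.; Hollender, A.; and Melissourgos, T. 2022. Pure-Circuit: Strong inapproximability for PPAD. In *FOCS*.

Deng, X.; Gan, H.; Li, N.; Li, W.; and Qi, Q. 2024. Competition among pairwise lottery contests. In *AAAI*.

Etessami, K.; and Yannakakis, M. 2010. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing*, 39(6).

Filos-Ratsikas, A.; Giannakopoulos, Y.; Hollender, A.; Lazos, P.; and Poças, D. 2023. On the complexity of equilibrium computation in first-price auctions. *SIAM Journal on Computing*, 52(1).

Filos-Ratsikas, A.; Hansen, K. A.; Høgh, K.; and Hollender, A. 2024. PPAD-membership via convex optimization. In *STOC*.

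Narasimhan, C. 1988. Competitive promotional strategies. *Journal of Business*, 61(4).

Siegel, R. 2014. Asymmetric contests with head starts and nonmonotonic costs. *American Economic Journal: Microeconomics*, 6(3).

Varian, H. R. 1980. A model of sales. *American Economic Review*, 70(4).

Weiss, G. 2008. A simplex based algorithm to solve separated continuous linear programs. *Mathematical Programming*, 115(1).

# Appendix

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 1

**Statement 1.** Since $D_i\le M$, we have $u_i\le M$. In equilibrium $D_i(s_i)=u_is_i$ almost surely, so $s_i\le M/u_i$ whenever $u_i>0$.

We show by induction that a seller at distance $d\le n-1$ from a captive market has profit at least $wL^{-d}$. For $d=0$, effort $1$ earns at least $w$. Suppose that $u_j\ge wL^{-d}$ with $d\le n-2$. Then $s_j\le L^{d+1}/2$ almost surely. In either game, some effort in $(L^{d+1}/2,L^{d+1}]$ is available. With it, any neighbor of $j$ wins their shared market and earns at least $wL^{-d-1}$. Both bounds follow.

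**Statement 2.** We have $D_i(s_i)=\lambda_is_i$ almost surely, so (1) gives $C_\lambda(F)=M$. If $s$ is below the last grid point, let $s'$ be the first grid point strictly above $s$. Then
$$\alpha_i+(BF(s))_i\le D_i(s')\le\lambda_is'\le(1+\eta)\lambda_is.$$
Otherwise $s\ge L^n$, and $\lambda_is\ge M$ by Statement 1. Hence $F\in\mathcal P((1+\eta)\lambda)$, and no deviation earns more than $(1+\eta)\lambda_i$. ∎

### A.2 Proof of Theorem 1

Let $F\in\mathcal P(\lambda)$. Since $\bar F_j\le F_j$, we have $\lambda_is-D_i(s)\ge0$ for all $i$ and $s$. By (1),
$$C_\lambda(F)-M=\sum_i\mathbb E[\lambda_is_i-D_i(s_i)]\ge0.\tag{2}$$

**Sufficiency.** If $C_\lambda(F)=M$, every term in (2) vanishes. So seller $i$ earns $\lambda_i$, and no effort earns her more.

**Necessity.** Let $F$ be an equilibrium with profits $\lambda$. For $t>s$ we have $\alpha_i+(BF(s))_i\le D_i(t)\le\lambda_it$. Letting $t\downarrow s$ shows that $F\in\mathcal P(\lambda)$. Also $D_i(s_i)=\lambda_is_i$ almost surely, so (2) gives $C_\lambda(F)=M$. ∎

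### A.3 Proof of Lemma 2

Take equilibria of the $\eta$-grid games as $\eta\to0$. By Lemma 1, along a subsequence the profits converge to some $\lambda>0$, and the profiles converge weakly to some $F$ supported in $[1,L^n]$. The equality $C_\lambda(F)=M$ passes to the limit. The inequality $\alpha+BF(s)\le s\lambda$ holds at all continuity points of $F$, and hence everywhere by right-continuity. Theorem 1 now applies. ∎

### A.4 Proof of Lemma 3

Write $\Lambda=\sum_i\lambda_i$. Then
$$C_\lambda(F)=\Lambda+\int_1^\infty(\Lambda-\Phi(s))\,ds.\tag{3}$$
For $1\le a<b$, replace $F$ on $[a,b]$ by the affine interpolation of $F(a)$ and $F(b)$. The result is a profile in $\mathcal P(\lambda)$. By Theorem 1 and (3),
$$\int_a^b\Phi(s)\,ds\ge(b-a)\,\frac{\Phi(a)+\Phi(b)}2.\tag{4}$$

Suppose that $\Phi$ lies strictly below one of its chords $\ell$ at some point between the chord's endpoints. The function $g=\Phi-\ell$ is upper semicontinuous, because $\Phi$ is nondecreasing and right-continuous. So the points between the endpoints at which $g<0$ form a nonempty open set. Let $(a,b)$ be one of its components. Then $g(a),g(b)\ge0$ and $\int_a^bg<0$. This contradicts (4), which is unaffected by subtracting an affine function. Hence $\Phi$ is concave.

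It follows that $\Phi$ is locally Lipschitz on $(1,\infty)$. The same holds for $F_i$, since
$$0\le\lambda_i(F_i(t)-F_i(s))\le\Phi(t)-\Phi(s)\quad\text{for }s<t.$$
Continuity at the endpoint $1$ is right-continuity. ∎

### A.5 Proof of Theorem 2

Let $F$ be an equilibrium with profits $\lambda$. Define
$$y(s)=s\lambda-\alpha-BF(s)\ge0,\qquad S(s)=\{i:y_i(s)=0\}.$$
By Lemma 3, $F$ is differentiable at almost every $s>1$. Fix such a point and put $f=F'(s)$. There are two cases for a seller $i$.

(a) If $i\in S(s)$, then $s$ minimizes $y_i$. So $y_i'(s)=0$, that is, $(Bf)_i=\lambda_i$.

(b) If $i\notin S(s)$, then by continuity all efforts near $s$ earn her less than $\lambda_i$. So $f_i=0$.

Let $\tilde s$ be another such point, with derivative $\tilde f$ and $S(\tilde s)=S(s)$. By (a), (b) and the symmetry of $B$,
$$\Phi'(s)=f^{\top}\lambda=f^{\top}B\tilde f=\tilde f^{\top}Bf=\tilde f^{\top}\lambda=\Phi'(\tilde s).$$
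Thus $\Phi'$ takes at most $2^n$ values outside a null set. Since $\Phi$ is concave and continuous, it is piecewise affine with at most $2^n$ pieces. By Lemma 1, the last piece is a ray $[t_K,\infty)$ on which all $F_i$ equal $1$. Let $1=t_0<\dots<t_K$ be the endpoints of the pieces, so $K\le2^n-1$.

Let $\hat F$ interpolate $F$ affinely between these points. Then $\hat F\in\mathcal P(\lambda)$ and $\sum_i\lambda_i\hat F_i=\Phi$. By (3), $C_\lambda(\hat F)=M$. By Theorem 1, $\hat F$ is an equilibrium with profits $\lambda$. The second assertion follows from Lemma 2. ∎

### A.6 Proof of Theorem 3

**Statement 1.** For each $K<2^n$, consider the following system in $\lambda,f_0,\dots,f_K\in\mathbb R^n$ and $t_0,\dots,t_K\in\mathbb R$:
$$\lambda>0,\qquad 1=t_0<\dots<t_K,\qquad 0\le f_0\le\dots\le f_K=\mathbf 1,$$
$$\alpha+Bf_k\le t_k\lambda\quad(0\le k\le K),\qquad \lambda^{\top}\Big(f_0+\sum_{k=1}^K\frac{t_{k-1}+t_k}2\,(f_k-f_{k-1})\Big)=M.$$
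By Theorem 1, its solutions describe exactly the equilibria with $K$ pieces, through $F(t_k)=f_k$. By Theorem 2, one of these systems is solvable. Solvability of a rational polynomial system over the reals is decidable, and an algebraic solution can be computed when one exists (Basu, Pollack and Roy 2006).

**Statement 2.** Put $\eta=\epsilon/3$. Enumerate the vectors $\mu$ whose entries have the form $M(1+\eta)^{-k}$ and lie in $[wL^{1-n},M]$. For each $\mu$, look for a profile on the $\eta$-grid with
$$F\in\mathcal P(\mu),\qquad C_\mu(F)\le(1+\eta)^2M.$$
This is a linear program, because the constraints of $\mathcal P(\mu)$ need only be checked at grid points.

One of these programs is feasible. Take an equilibrium with profits $\lambda$ and an enumerated $\mu$ with $\lambda\le\mu\le(1+\eta)\lambda$. Round every effort up to the grid. This does not increase any distribution function, and it multiplies each effort by at most $1+\eta$.

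Now take any feasible pair $(\mu,F)$. No deviation earns seller $i$ more than $\mu_i$. Since $s_i\ge1$, (2) gives
$$\mu_i-u_i=\mathbb E\Big[\frac{\mu_is_i-D_i(s_i)}{s_i}\Big]\le C_\mu(F)-M\le3\eta M=\epsilon M.\qquad∎$$

## B Missing Proofs in Section 4

### B.1 Proof of Lemma 4

The function $G$ is a Lipschitz distribution function with $G(1)=0$. Suppose that the lemma fails for some $\delta$, and take counterexamples with $\eta\to0$. Call the two sellers $1$ and $2$, and write $\{i,j\}=\{1,2\}$.

**Passing to a limit.** Let $\lambda_i^\eta$ be the supremum of seller $i$'s profit over all efforts. Put $h=\sup H+2$ and $\bar s=4h/a$. For small $\eta$ we have $a-\eta\le\lambda_i^\eta\le h$, and seller $i$'s regret is at most $\eta h$. Efforts above $\bar s$ earn at most $a/4$, so they have probability $O(\eta)$. Along a subsequence, therefore, $\lambda_i^\eta\to\lambda_i\ge a$, and the distributions converge weakly to $F_1,F_2$ supported in $[1,\bar s]$.

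As in A.2, we have $H(s)-\eta+F_j^\eta(s)\le\lambda_i^\eta s$. In the limit,
$$H(s)+F_j(s)\le\lambda_is\quad\text{for all }s\ge1.\tag{5}$$
The expectation of $(\lambda_i^\eta s_i-D_i(s_i))\mathbf 1[s_i\le\bar s]$ lies in $[0,\bar s\eta h]$. Add these two expectations and use the first identity in (1). With $\hat s_i=\min\{s_i,\bar s\}$, we obtain $\sum_{i}\mathbb E[\lambda_i^\eta\hat s_i-H(\hat s_i)]=1+O(\eta)$. Hence
$$\sum_{i=1}^2\int(\lambda_is-H(s))\,dF_i(s)=1.\tag{6}$$
By (1), (5) and (6), we have $\lambda_is=H(s)+\bar F_j(s)$ for $F_i$-almost every $s$.

**The multipliers agree.** Let $t$ be the largest point in the support of $F_i$. The last equality and the continuity of $H$ give $\lambda_it\le H(t)+1$. Since $F_i(t)=1$, (5) gives $H(t)+1\le\lambda_jt$. By symmetry, $\lambda_1=\lambda_2$. Call this value $\lambda$.

**Identifying the limit.** Put $G_\lambda(s)=\min\{1,\inf_{t\ge s}(\lambda t-H(t))\}$. By (5) and monotonicity,
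$$F_i(s)\le G_\lambda(s)\le\lambda s-H(s).$$
Let $F_i^{-1}$ be the quantile function. Then $G_\lambda(F_i^{-1}(q))\ge q$ for all $q\in(0,1)$, while (6) gives
$$\sum_{i=1}^2\int_0^1G_\lambda(F_i^{-1}(q))\,dq\le1.$$
So $G_\lambda(F_i^{-1}(q))=q$ for almost every $q$.

Letting $q\to0$ gives $G_\lambda(1)=0$. Since $\lambda t-H(t)\ge\lambda-a$ for all $t\geq 1$, we get $\lambda=a$ and $G_\lambda=G$. If $F_i(s)<G(s)$ for some $s$, then every $q\in(F_i(s),G(s))$ satisfies $G(F_i^{-1}(q))\ge G(s)>q$, which is impossible. Hence $F_1=F_2=G$.

Weak convergence to a continuous distribution function is uniform. This contradicts the choice of the counterexamples. ∎

### B.2 Proof of Lemma 5

We begin with an observation that is also used in C.1.

**Claim 1.** *Suppose that all captive markets of a network have size at least $m>0$. Add new sellers, whose markets with each old seller have total size at most $\mu$. Then every $\epsilon$-equilibrium of the new network restricts to an $(\epsilon+\mu/m)$-equilibrium of the old one.*

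Indeed, the new markets add between $0$ and $\mu$ to an old seller's profit at every effort, and she could already earn at least $m$.

Now fix $\delta>0$. The function $H=a+\sum_lb_lG_l$ satisfies the hypotheses of Lemma 4, and $as-H(s)=c(s)$. Let $\eta$ be the number given by that lemma. Realize $G_1,\dots,G_k$ with precision $\delta'\le\delta$, where $\delta'\sum_lb_l\le\eta$. Let $\epsilon_0$ be the corresponding tolerance from Definition 5.

For a rational $\theta>0$, add two sellers who share a market of size $\theta$. Give each of them a captive market of size $\theta a$, and a market of size $\theta b_l$ with the $l$-th designated seller. Put $\epsilon=\min\{\eta,\epsilon_0/2\}$.

For small $\theta$, Claim 1 shows that in every $\epsilon$-equilibrium the old designated sellers remain within $\delta'$ of their targets. The targets are continuous, so the same bound holds for the functions $\bar F$. Divide all sizes by $\theta$, which preserves $\epsilon$-equilibria. The new sellers then satisfy the conditions of Lemma 4, and we designate one of them. ∎

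### B.3 Proof of Theorem 4

By Lemma 5, the functions $G_1(s)=\min\{1,s-1\}$ and $G_2(s)=\min\{1,2(s-1)\}$ are realizable with four sellers. We extend this list repeatedly. At each stage, let $V$ be the rational linear span of the listed functions, restricted to $[1,2]$.

**Claim 2.** *Let $g\in V$ be nonnegative, and put $\check g(s)=\min_{t\in[s,2]}g(t)$. With four more sellers, the list can be extended to contain a function that equals a positive rational multiple of $\check g$ on $[1,2]$.*

Write $g=P-Q$ on $[1,2]$, where $P$ and $Q$ are nonnegative rational combinations of listed functions. Let $r>0$ be a rational upper bound on their Lipschitz constants.

First apply Lemma 5 to $c_1(s)=(s-1)-P(s)/r$. This function is nonnegative and nondecreasing, so we obtain $N=\min\{1,c_1\}$. The function $N$ is $1$-Lipschitz and equals $c_1$ on $[1,2]$. Next apply Lemma 5 to
$$c_2(s)=2(s-1)-N(s)-G_1(s)-Q(s)/r.$$
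On $[1,2]$ we have $c_2=g/r\in[0,1]$. On $[2,\infty)$, $c_2$ is nondecreasing. So the new function equals $\check g/r$ on $[1,2]$, which proves the claim.

**Doubling.** For $A\subset[1,2]$, let $\ell_A(s)$ be the measure of $A\cap[1,s]$. After $m$ rounds, we maintain $2^m$ intervals in $[1,2]$, called cells, with equal lengths and disjoint interiors. We also maintain $\ell_I,\ell_J\in V$, where $I$ is the union of the left halves of the cells and $J$ is the union of the right halves. Initially the only cell is $[1,2]$, with $\ell_I=G_2/2$ and $\ell_J=G_1-G_2/2$.

For $q\in\{\frac14,\frac12,\frac34\}$, let $g_q=\ell_I-(1-q)\ell_J$. On a cell of length $2d$, this function rises by $d$ and then falls by $(1-q)d$. It is constant between cells. Thus $g_q\ge0$ and $\check g_q=\ell_{I_q}$, where $I_q$ consists of the initial fraction $q$ of every left half.

Apply Claim 2 three times, using twelve sellers. Take the two halves of each old left half as the new cells. The new sets $I',J'$ satisfy
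$$\ell_{I'}=\ell_{I_{1/4}}+\ell_{I_{3/4}}-\ell_{I_{1/2}}\in V,\qquad\ell_{J'}=\ell_I-\ell_{I'}\in V.$$
This completes a round.

After $k$ rounds, apply Claim 2 to $\ell_I$. With $12k+8$ sellers in total, we realize a function $G$ that is a positive multiple of $\ell_I$ on $[1,2]$. It is not affine on any of the $2^k$ cells. Choose $\delta$ so small that no function within $\delta$ of $G$ is affine on any cell, and take the network from Definition 5.

**Counting boundary points.** Let $F$ be an equilibrium of this network with profits $\lambda$ and a finite sketch. Let $\hat F$ interpolate $F$ affinely at $1$ and at the boundary points of the supports. Then $\hat F\in\mathcal P(\lambda)$.

Consider consecutive interpolation points $t<t'$. The support of seller $i$ either misses $(t,t')$ or contains $[t,t']$. In the first case, $\hat F_i$ is constant on $[t,t']$, because $F_i$ is continuous. In the second case, the continuous slack $y_i$ from A.5 vanishes at $t$ and $t'$, so her slack under $\hat F$ vanishes on all of $[t,t']$. Atoms and demands at effort $1$ are unchanged. Hence $\hat F$ is also an equilibrium.

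The designated distribution function in $\hat F$ is therefore within $\delta$ of $G$, and is not affine on any cell. So the interior of each of the $2^k$ cells contains a boundary point of a support of $F$. ∎

## C Missing Proofs in Section 5

### C.1 Proof of Lemma 6

**Ramps.** For $t\in\{2,\dots,8\}$, let $R_t$ be the uniform distribution function on $[t-\frac12,t]$. It is realizable with four sellers. To see this, put $r=t-\frac32$. Lemma 5 first gives $U(s)=\min\{1,(s-1)/r\}$. Applied to $c(s)=2(s-1)-2rU(s)$, it then gives $R_t$.

For a node $v$ of type $(a,b)$, define
$$H_v(s)=\tfrac12+(a-\tfrac12)R_a(s)+(b-a)R_b(s).$$
For $t\in\{a,b\}$, call $[t-\frac14,t+\frac14]$ the *window* of $t$. We have $H_v(t)=t$, and both rising parts of $H_v$ have slope at least $2$. Hence
$$s-H_v(s)\ge|s-t|\ \text{ in the window of }t,\qquad s-H_v(s)\ge\tfrac14\ \text{ outside both windows}.\tag{7}$$
Since $H_v\le8$, it follows that $H_v(s)/s\le32/33$ outside the windows.

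**Construction.** For $t\in\{a_v,b_v\}$, put
$$d_v^t(x)=\gamma_v+\sum_uw_{uv}\big((1-x_u)\mathbf 1[a_u<t]+x_u\mathbf 1[b_u<t]\big).$$
The coefficient of $x_u$ in $d_v^{b_v}/b_v-d_v^{a_v}/a_v$ is $w_{uv}\kappa(v,u)$, and the coefficient of $\gamma_v$ is nonzero. Choose $\gamma_v$ so that this difference equals $\Delta_v(x)$. Only finitely many values of $\gamma_v$ can arise. So we can fix a rational constant $\theta>0$ such that $\theta(|\gamma_v|+\sum_uw_{uv})\le1/200$ in all instances.

Seller $v$ receives the following markets:

- a captive market of size $\frac12+\theta\gamma_v$;
- a market of size $\theta w_{uv}$ with each neighbor $u$;
- markets of sizes $a_v-\frac12$ and $b_v-a_v$ with the designated sellers of two private networks, which realize $R_{a_v}$ and $R_{b_v}$ with precision $\zeta/8$.

Here $\zeta\le1/200$ is a constant chosen below. Multiply all sizes inside the private networks by a large constant. By Claim 1, for all sufficiently small $\epsilon$, their precision is preserved in every $\epsilon$-equilibrium of the whole network. All these constants are independent of the instance, so Property 1 holds.

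**Analysis.** In an $\epsilon$-equilibrium, the profit of $v$ at effort $s$ is within $\zeta$ of
$$\frac{H_v(s)+\theta d_v(s)}s,\qquad\text{where }d_v(s)=\gamma_v+\sum_uw_{uv}\bar F_u(s).$$
This profit is at most $2$, so her regret is at most $2\epsilon$. Every effort outside her windows earns at least $1/100$ less than effort $a_v$, because $1/33-4/200>1/100$. Such efforts therefore have probability at most $200\epsilon$.

The windows of adjacent nodes are disjoint. So $d_v(s)=d_v^t(x)+O(\epsilon)$ throughout the window of $t$. By (7) and $|\theta d_v^t|\le1$, every $s$ in that window satisfies
$$\frac{H_v(s)+\theta d_v^t}s\le1+\frac{\theta d_v^t}t,$$
with equality at $s=t$.

Suppose that $|\Delta_v(x)|\ge\tau$. Then every effort in the worse window earns at least $\theta\tau-O(\epsilon+\zeta)$ less than the center of the better window. Choose $\zeta$, and then $\epsilon$, so that this loss is at least $\theta\tau/2$. The worse window then has probability at most $4\epsilon/(\theta\tau)$. Decrease $\epsilon$ until $200\epsilon+4\epsilon/(\theta\tau)\le\tau$. The better window now has probability at least $1-\tau$, which is Property 2. ∎

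### C.2 Proof of Theorem 5

**Membership.** The $\epsilon$-grid game has $O(n\epsilon^{-1}\log L)$ actions per seller, and rational payoffs of polynomial bit length. Finding an exact equilibrium of a polymatrix game is in PPAD (Etessami and Yannakakis 2010; Filos-Ratsikas et al. 2024). By Lemma 1, such an equilibrium is an $\epsilon$-equilibrium of the network.

**Hardness.** An instance of Pure-Circuit is a set of variables and gates, in which each variable is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ that satisfy all gates:

- NOT or NOR, with one or two inputs respectively: if all inputs are $0$, the output is $1$; if some input is $1$, the output is $0$.
- PURIFY, with one input and two outputs: at least one output is in $\{0,1\}$; if the input is in $\{0,1\}$, both outputs equal it.

This problem is PPAD-complete even when each variable is an input of at most one gate (Deligkas et al. 2022). We reduce it to finding a $\tau$-solution of an interval game, with $\tau=1/40$. Write $[h]=\min\{1,\max\{0,h\}\}$.

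We use two gadgets. Each has input nodes, an auxiliary node $z$, and an output node $o$ with $w_{zo}=5$.

(a) *Increasing gadget,* for $h=c+\sum_um_ux_u$ with all $m_u>0$. The inputs have type $(2,6)$, node $z$ has type $(3,5)$, and node $o$ has type $(4,8)$. Then $\kappa(z,u)=\frac2{15}$, $\kappa(z,o)=-\frac15$ and $\kappa(o,z)=\frac14$. Put $w_{uz}=\frac{15}2m_u$, and choose $c_z,c_o$ so that
$$\Delta_z=h-x_o,\qquad\Delta_o=\tfrac54\big(x_z-\tfrac12\big).$$

(b) *Negation gadget,* for $h=1-x_u$. The input has type $(4,8)$, node $z$ has type $(5,7)$, and node $o$ has type $(2,6)$. Then $\kappa(z,u)=\frac2{35}$, $\kappa(z,o)=\frac15$ and $\kappa(o,z)=-\frac16$. Put $w_{uz}=\frac{35}2$, and choose $c_z,c_o$ so that
$$\Delta_z=x_o-h,\qquad\Delta_o=-\tfrac56\big(x_z-\tfrac12\big).$$

In both gadgets, $\kappa(u,z)=0$ for every input $u$. The formulas therefore remain valid when an output serves as an input of other gadgets.

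**Claim 3.** *In every $\tau$-solution, both gadgets satisfy $|x_o-[h]|\le\tau$.*

Suppose that $x_o>[h]+\tau$. Then $[h]<1$, so $x_o-h>\tau$. This forces $x_z\le\tau$ in (a) and $x_z\ge1-\tau$ in (b). In either case $\Delta_o\le-\tau$, so $x_o\le\tau$, a contradiction. Similarly, $x_o<[h]-\tau$ gives $h-x_o>\tau$. This forces $\Delta_o\ge\tau$ and $x_o\ge1-\tau$, again a contradiction. The claim follows.

Represent each circuit variable by a node of type $(2,6)$. Read $x_v\le1/10$ as $0$, read $x_v\ge9/10$ as $1$, and read all other values as $\bot$.

For a NOT or NOR gate, apply (a) with $h=3\sum_ux_u-1$, and then apply (b). If all inputs read $0$, then $[h]=0$. If some input reads $1$, then $[h]=1$. The output is within $2\tau$ of $1-[h]$, so the gate is satisfied.

For a PURIFY gate with input $u$, build two chains. They begin with (a) for $h_1=4x_u-1$ and $h_2=4x_u-2$, respectively. Each continues with (b), then (a) for the identity function, then (b). The two outputs are within $4\tau=1/10$ of $[h_1]$ and $[h_2]$. If $x_u\ge1/2$ then $[h_1]=1$, and if $x_u\le1/2$ then $[h_2]=0$. If $u$ reads $0$ or $1$, both $[h_1]$ and $[h_2]$ equal that value. So this gate is also satisfied.

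The resulting interval game has maximum degree three, and its weights and constants come from a fixed finite set. Lemma 6 completes the reduction. ∎
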